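\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
 \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of Asymptotic Mean-Value Formulas]{A Short Proof of the Asymptotic Mean-Value Formulas for General Second-Order Elliptic Equations}
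\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean-value formulas, Pizzetti's formula, viscosity solutions, $k$-Hessian equations}
\subjclass[2020]{35J60, 35D40, 35B05}

\begin{abstract}
We give a short proof of the asymptotic mean-value formula of Blanc, Charro, Manfredi, and Rossi for an infimum of linear elliptic operators whose coefficients range over a possibly unbounded set. One integration by parts gives an exact identity for the mean over each ellipsoid, and both inequalities in the formula are read off from it. The same identity covers bounded sup-inf operators, and a concavity argument shortens the application to the $k$-Hessians.
\end{abstract}

\maketitle

\section{Introduction}

A continuous function is harmonic precisely when it agrees with its averages over balls of radius $\eps$ up to an error $o(\eps^2)$, see \cite{Bl,Pr}. For a $C^2$ function the error can be written down exactly. Pizzetti's formula, with the remainder in Lagrange's form, states that
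\begin{equation}\label{eq.pizzetti}
\dashint_{B_\eps(x)}u(y)\,dy-u(x)=\frac{\eps^2}{2(n+2)}\,\Delta u(\xi)
\qquad\text{for some }\xi\in \overline B_\eps(x),
\end{equation}
see \cite{Pi} and \cite[formula (13)]{Ma}. An integral form of the remainder is given in \cite{CHL}.

Asymptotic mean-value formulas are also known for nonlinear equations, among them the $p$-Laplace equation \cite{MPR} and the Monge-Amp\`ere equation \cite{BCMR1}; see \cite{Br} for means over ellipsoids and sublinear operators, and \cite{TRR} for a general viscosity framework. In \cite{BCMR2}, Blanc, Charro, Manfredi, and Rossi proved a formula for general infima of linear operators. The purpose of this article is to show that their theorem, in its full generality, follows in a few lines from the computation behind \eqref{eq.pizzetti}.

We first fix the setting. Let $\Omega\subset\R^n$ be open, let $S^n(\R)$ denote the symmetric matrices, and let $S^n_+(\R)$ denote the positive semi-definite ones. Given a non-empty set $\A\subset S^n_+(\R)$, possibly unbounded, put
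\begin{equation}\label{eq.F}
F(M)=\inf_{A\in\A}\tr(A^tMA),
\qquad
\Gamma_\A=\big\{M\in S^n(\R):F(M)>-\infty\big\}.
\end{equation}
A $C^2$ function is \emph{$\A$-admissible} if its Hessian takes values in $\Gamma_\A$. The hypotheses of \cite{BCMR2} are that
\begin{equation}\label{hyp.F}
F|_{\Gamma_\A}\text{ is lower semi-continuous at each point of }\Gamma_\A\setminus\Gamma_\A^\circ,
\end{equation}
and that the coefficients are truncated by a positive function $\phi$ with
\begin{equation}\label{hyp.phi}
\phi(\eps)\to+\infty\quad\text{and}\quad\eps\,\phi(\eps)\to0\qquad\text{as }\eps\to0.
\end{equation}
The main result is the following, which is \cite[Theorem 1.1]{BCMR2}. (Statement numbers refer to the arXiv versions.)

\begin{theorem}\label{thm.main}
Assume \eqref{hyp.F} and \eqref{hyp.phi}. If $u\in C^2(\Omega)$ is $\A$-admissible and $x\in\Omega$, then
\begin{equation}\label{eq.main}
F(D^2u(x))=2(n+2)\inf_{\substack{A\in\A\\ A\le\phi(\eps)I}}\,
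\dashint_{B_\eps(0)}\frac{u(x+Ay)-u(x)}{\eps^2}\,dy+o(1)
\qquad\text{as }\eps\to0.
\end{equation}
\end{theorem}

The difficulty is that a Taylor expansion at $x$ leaves an error $\|A\|^2o(1)$, while $\|A\|$ can be as large as $\phi(\eps)$. The proof in \cite{BCMR2} therefore treats the two inequalities by different methods. For the upper bound, $u$ is compared with a paraboloid of Hessian $D^2u(x)+\eta I$, the paraboloid is averaged by means of a trace formula (Lemma 2.3 there), and a joint limit in $\eps$ and $\eta$ is established for the truncated infimum (Lemma 4.2 there). For the lower bound, the mean-value inequality for the Laplacian is applied to $v(y)=u(x+Ay)$ and combined with the continuity of $F(D^2u)$.

We keep from \cite{BCMR2} the function $v$ and the role of \eqref{hyp.F}. Our observation is that the equality \eqref{eq.pizzetti} for $v$, used in place of the inequality, gives both bounds. It moves the point where the Hessian is evaluated and leaves no error term for $\|A\|^2$ to multiply. The Taylor expansion, the paraboloids, the trace formula, the parameter $\eta$, and the joint limit are then unnecessary. We prove the identity from scratch in Lemma \ref{lem.exact}. That lemma and one paragraph in Section \ref{sec.unbounded} are the entire proof of Theorem \ref{thm.main}.

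The viscosity characterization \cite[Theorem 1.2]{BCMR2} follows. Since $F$ can take the value $-\infty$, the class of test functions has to be specified. We take admissible ones, in analogy with the convex test functions of \cite{BCMR1}.

\begin{theorem}\label{thm.visc}
Assume \eqref{hyp.F} and \eqref{hyp.phi}, and let $u,f\in C(\Omega)$. With $\A$-admissible test functions, $u$ is a viscosity subsolution (supersolution) of $F(D^2u)=f$ in $\Omega$ if and only if the inequality
\begin{equation}\label{eq.visc}
u(x)\le\inf_{\substack{A\in\A\\ A\le\phi(\eps)I}}\,
\dashint_{B_\eps(0)}u(x+Ay)\,dy-\frac{\eps^2}{2(n+2)}f(x)+o(\eps^2)
\end{equation}
(the reverse inequality) holds in the viscosity sense.
\end{theorem}

With arbitrary $C^2$ test functions, three of these four implications remain true and the fourth is false, see Remark \ref{rem.tests} and Example \ref{ex.tests}.

The principal application in \cite{BCMR2} is to the $k$-Hessians, $2\le k\le n$. Let $\sigma_j$ be the $j$-th elementary symmetric polynomial, of a vector or of the eigenvalues of a symmetric matrix, and let $\sigma_{k-1,i}(\gamma)=\partial\sigma_k(\gamma)/\partial\gamma_i$. For vectors and matrices alike, write $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Define
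\[
\A_k=\big\{A\in S^n_+(\R):\lambda_i(A)^2=\sigma_{k-1,i}(\gamma)\text{ for some }\gamma\in\Gamma_k\text{ with }\sigma_k(\gamma)=1\big\},
\]
where $\lambda_1(A),\dots,\lambda_n(A)$ are the eigenvalues of $A$. The next two statements are Lemma 1.4 and Theorem 1.5 of \cite{BCMR2}. In our proof of the lemma, one use of concavity replaces the case analysis carried out there.

\begin{lemma}\label{lem.k}
If $\A=\A_k$, then $F(M)=k\,\sigma_k(M)^{1/k}$ for $M\in\overline\Gamma_k$, and $F(M)=-\infty$ otherwise.
\end{lemma}

\begin{theorem}\label{thm.k}
Assume \eqref{hyp.phi}, and let $u\in C^2(\Omega)$ be $k$-convex, meaning that $\sigma_j(D^2u)\ge0$ for $1\le j\le k$. Then, at each $x\in\Omega$, as $\eps\to0$,
\[
u(x)=\inf_{\substack{A\in\A_k\\ A\le\phi(\eps)I}}\,
\dashint_{B_\eps(0)}u(x+Ay)\,dy-\frac{k\,\eps^2}{2(n+2)}\,\sigma_k(D^2u(x))^{1/k}+o(\eps^2).
\]
Moreover, Theorem \ref{thm.visc} applies to $\A=\A_k$.
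\end{theorem}

Finally, Lemma \ref{lem.exact} gives \cite[Theorems 1.6 and 1.7]{BCMR2} on sup-inf operators with bounded coefficients. These include the Pucci and Isaacs operators, the truncated Laplacians, and the individual eigenvalues of the Hessian.

\begin{theorem}\label{thm.bounded}
For each $x\in\Omega$, let $\mathbb A_x$ be a non-empty family of non-empty subsets of $S^n_+(\R)$ whose union is bounded. If $u\in C^2(\Omega)$ and $x\in\Omega$, then, as $\eps\to0$,
\[
\sup_{\A\in\mathbb A_x}\inf_{A\in\A}\tr(A^tD^2u(x)A)
=2(n+2)\sup_{\A\in\mathbb A_x}\inf_{A\in\A}\,
\dashint_{B_\eps(0)}\frac{u(x+Ay)-u(x)}{\eps^2}\,dy+o(1).
\]
The corresponding viscosity characterization holds with arbitrary $C^2$ test functions.
\end{theorem}

Section \ref{sec.prelim} contains the definitions and the exact identity. Bounded operators are treated in Section \ref{sec.bounded}. Section \ref{sec.unbounded}, which does not depend on Section \ref{sec.bounded}, proves Theorems \ref{thm.main} and \ref{thm.visc}. The $k$-Hessians are the subject of Section \ref{sec.k}.

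\section{Preliminaries}\label{sec.prelim}

We denote the operator norm by $\|\cdot\|$ and abbreviate
\[
\Delta^A_\eps u(x)=2(n+2)\,\dashint_{B_\eps(0)}\frac{u(x+Ay)-u(x)}{\eps^2}\,dy,
\qquad
F_\eps[u](x)=\inf_{\substack{A\in\A\\ A\le\phi(\eps)I}}\Delta^A_\eps u(x).
\]
Thus \eqref{eq.main} says that $F_\eps[u](x)\to F(D^2u(x))$. The viscosity notions are the usual ones, see \cite{MPR,BCMR2}.

\begin{definition}\label{def.visc}
A test function $\psi$, of class $C^2$ near $x\in\Omega$, \emph{touches $u$ from above} at $x$ if $u-\psi$ has a strict local maximum equal to $0$ there. A function $u\in C(\Omega)$ is a \emph{viscosity subsolution} of $F(D^2u)=f$ if $F(D^2\psi(x))\ge f(x)$ for all such $x$ and $\psi$. It satisfies \eqref{eq.visc} \emph{in the viscosity sense} if every such $\psi$ satisfies \eqref{eq.visc} at $x$, that is,
\[
\liminf_{\eps\to0}F_\eps[\psi](x)\ge f(x).
\]
For supersolutions and the reverse of \eqref{eq.visc}, one touches from below, reverses the inequalities, and uses the upper limit.
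\end{definition}

The following lemma is \eqref{eq.pizzetti} for ellipsoids. The matrix $A$ is allowed to be singular.

\begin{lemma}\label{lem.exact}
Let $u\in C^2(\Omega)$, $x\in\Omega$, and $\eps>0$, and let $A$ be an $n\times n$ matrix with $\eps\|A\|<\dist(x,\partial\Omega)$. There is a point $\xi$ such that
\[
\Delta^A_\eps u(x)=\tr\big(A^tD^2u(\xi)A\big)
\qquad\text{and}\qquad |\xi-x|\le\eps\|A\|.
\]
\end{lemma}

\begin{proof}
Let $v(y)=u(x+Ay)$, so that $\Delta v(y)=\tr(A^tD^2u(x+Ay)A)$, and let $m(t)=\dashint_{B_1(0)}v(\sqrt t\,y)\,dy$ for $0\le t\le\eps^2$. By the mean value theorem of calculus, there is $r\in(0,\eps)$ with
\[
\frac{m(\eps^2)-m(0)}{\eps^2}=m'(r^2)
=\frac1{2r}\,\dashint_{B_1(0)}\langle\nabla v(ry),y\rangle\,dy
=\dashint_{B_1(0)}\frac{1-|y|^2}{4}\,\Delta v(ry)\,dy.
\]
In the last step we wrote $y=-\frac12\nabla(1-|y|^2)$ and integrated by parts. The weight $\frac14(1-|y|^2)$ is non-negative and has average $\frac14\big(1-\frac n{n+2}\big)=\frac1{2(n+2)}$. Since $\Delta v$ is continuous, the right-hand side equals $\frac1{2(n+2)}\Delta v(ry_0)$ for some $|y_0|\le1$. The left-hand side is $\frac1{2(n+2)}\Delta^A_\eps u(x)$, so we can take $\xi=x+rAy_0$.
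\end{proof}

\section{Bounded operators}\label{sec.bounded}

\begin{proof}[Proof of Theorem \ref{thm.bounded}]
Let $C$ bound the norms of the matrices in $\bigcup\mathbb A_x$. For small $\eps$ and each such matrix $A$, Lemma \ref{lem.exact} gives
\[
\big|\Delta^A_\eps u(x)-\tr(A^tD^2u(x)A)\big|
\le nC^2\max_{|z-x|\le C\eps}\|D^2u(z)-D^2u(x)\|.
\]
This bound is independent of $A$ and tends to $0$, so we can take the infimum and then the supremum. Applying the resulting formula to a test function shows that the equation and the mean-value inequality impose the same condition on it.
\end{proof}

\section{Unbounded operators}\label{sec.unbounded}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The concave function $F$ is continuous in $\Gamma_\A^\circ$, so \eqref{hyp.F} and admissibility make $z\mapsto F(D^2u(z))$ lower semi-continuous. Fix $A_0\in\A$, and let $\eps$ be so small that $A_0\le\phi(\eps)I$ and $\eps\phi(\eps)<\dist(x,\partial\Omega)$. For every $A\in\A$ with $A\le\phi(\eps)I$, Lemma \ref{lem.exact} gives $\Delta^A_\eps u(x)\ge F(D^2u(\xi))$ for some $\xi$ with $|\xi-x|\le\eps\phi(\eps)$. Hence
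\begin{equation}\label{eq.squeeze}
\inf_{|z-x|\le\eps\phi(\eps)}F(D^2u(z))\ \le\ F_\eps[u](x)\ \le\ \Delta^{A_0}_\eps u(x).
\end{equation}
As $\eps\to0$, the left-hand side tends to $F(D^2u(x))$ by lower semi-continuity. By the same lemma, the right-hand side tends to $\tr(A_0^tD^2u(x)A_0)$, which the choice of $A_0$ brings arbitrarily close to $F(D^2u(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.visc}]
For an admissible test function $\psi$, Theorem \ref{thm.main} gives $F_\eps[\psi](x)\to F(D^2\psi(x))$. The two conditions on $\psi$ in Definition \ref{def.visc} therefore coincide.
\end{proof}

The remainder of this section comments on the two theorems and is not used in any proof. We begin by explaining why an exact identity is the natural tool.

\begin{remark}
Theorem \ref{thm.main} contains the \emph{exact} mean-value property of harmonic functions on small balls. Indeed, for $\A=\{tI:t>0\}$ we have $F=0$ on $\Gamma_\A=\{\tr M\ge0\}$. Suppose that $u$ is harmonic and that $d_j=u(x)-\dashint_{B_{r_j}(x)}u>0$ along a sequence $r_j\to0$. Choose a strictly decreasing sequence with $0<\eps_j\le\min\{r_j^2,\sqrt{d_j}\}$. Set $\phi(\eps_j)=r_j/\eps_j$, and $\phi(\eps)=\eps^{-1/2}$ for all other $\eps$. Then \eqref{hyp.phi} holds, but the matrix $\phi(\eps_j)I$ gives $F_{\eps_j}[u](x)\le-2(n+2)$, contradicting \eqref{eq.main}. The same applies to $-u$. Thus every proof of Theorem \ref{thm.main} yields Gauss's theorem on small balls. The proof above uses one integration by parts, as does the textbook proof of that special case.
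\end{remark}

\begin{remark}\label{rem.tests}
Let us allow arbitrary $C^2$ test functions in Theorem \ref{thm.visc}. The second inequality in \eqref{eq.squeeze} does not require admissibility, so
\begin{equation}\label{eq.limsup}
\limsup_{\eps\to0}F_\eps[\psi](x)\le F(D^2\psi(x))\qquad\text{for every }\psi\in C^2.
\end{equation}
Hence supersolutions satisfy the reverse of \eqref{eq.visc}, and functions satisfying \eqref{eq.visc} are subsolutions.

Subsolutions also still satisfy \eqref{eq.visc}. For this we use a theorem of Ishii \cite{Is}, whose constant-coefficient case reads as follows: if $u,f\in C(\Omega)$ and $\tr(A^tD^2u\,A)\ge f$ in the viscosity sense, then the same inequality holds in the sense of distributions. It applies to a subsolution $u$ for each $A\in\A$, so the mollifications satisfy $\tr(A^tD^2u_\delta\,A)\ge f_\delta$. Apply Lemma \ref{lem.exact} to $u_\delta$, let $\delta\to0$, and then take the infimum in $A$. For $\psi$ touching $u$ from above at $x$ and small $\eps$, we get
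\[
F_\eps[\psi](x)\ge F_\eps[u](x)\ge\min_{|z-x|\le\eps\phi(\eps)}f(z),
\]
and the right-hand side tends to $f(x)$.
\end{remark}

The remaining implication fails for arbitrary test functions, even under \eqref{hyp.F}.

\begin{example}\label{ex.tests}
Take the set $\A=\{\diag(1,j):j=0,1,2,\dots\}$ from \cite[Example 4.5]{BCMR2}. Then $F(M)=M_{11}$ on $\Gamma_\A=\{M_{22}\ge0\}$, so \eqref{hyp.F} holds. Let
\[
u(x)=x_1^2-|x_2|^3,\qquad f=0,\qquad\phi(\eps)=\eps^{-1/2}.
\]
We claim that $F_\eps[u](x)\to-\infty$ for every $x\in\R^2$. If $x_2\ne0$, this follows from \eqref{eq.limsup}. If $x_2=0$ and $A=\diag(1,j)$, then $\Delta^A_\eps u(x)=2-c\,\eps j^3$ with a constant $c>0$, and we take $j=\lfloor\eps^{-1/2}\rfloor$. Consequently, every $C^2$ function touching $u$ from below satisfies the reverse of \eqref{eq.visc} at the contact point. However, $\psi=u-|x|^4$ touches $u$ from below at the origin, and $F(D^2\psi(0))=2>f(0)$.
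\end{example}

\section{$k$-Hessian operators}\label{sec.k}

Like \cite{BCMR2}, we rely on G{\aa}rding's theory \cite{Ga}, see also \cite[Section 1]{CNS} and \cite{Wa}. We need the following standard facts.
\begin{enumerate}
\item The set $\Gamma_k\subset S^n(\R)$ is an open convex cone containing $I$. Its closure is $\{\sigma_1\ge0,\dots,\sigma_k\ge0\}$, and $\sigma_k=0$ on its boundary.
\item The function $G=k\,\sigma_k^{1/k}$ is concave on this cone.
\item We have $\sigma_{k-1,i}(\gamma)>0$ for every vector $\gamma\in\Gamma_k$ and every $i$.
\end{enumerate}
The first step below is the familiar description of $G$ by its tangent planes, see for instance \cite[Proposition 2.2]{Wu}. The idea of moving $M$ in the direction of $I$ up to $\partial\Gamma_k$ and expanding $\sigma_k$ there is taken from \cite[Lemma 5.1]{BCMR2}.

\begin{proof}[Proof of Lemma \ref{lem.k}]
Let $N=Q\diag(\gamma)Q^t\in\Gamma_k$, with $Q$ orthogonal and $\sigma_k(\gamma)=1$. Since $\sigma_k$ is the sum of the principal $k\times k$ minors and is invariant under orthogonal conjugation, $DG(N)=Q\diag(\sigma_{k-1,i}(\gamma))Q^t$. As $DG$ is homogeneous of degree $0$, it follows that
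\[
\{A^2:A\in\A_k\}=\{DG(N):N\in\Gamma_k\}.
\]
For $M,N\in\Gamma_k$, concavity and Euler's identity give $G(M)\le\tr(DG(N)M)$, with equality when $N=M$. Hence $F=G$ in $\Gamma_k$. For $M\in\overline\Gamma_k$ and $t>0$ we have $M+tI\in\Gamma_k$. Exchanging two infima and using that $F$ is non-decreasing, we find
\[
F(M)=\inf_{t>0}F(M+tI)=\lim_{t\to0^+}G(M+tI)=G(M).
\]

Now let $M\notin\overline\Gamma_k$. Adding a small positive semi-definite matrix keeps $M$ outside $\overline\Gamma_k$ and does not decrease $F(M)$, so we may assume that $M$ is not a multiple of $I$. Choose $a>0$ with $N=M+aI\in\partial\Gamma_k$. Then $F(N)=0$ and $N\ne0$. From $\sigma_1(N)^2=\tr(N^2)+2\sigma_2(N)>0$ we get $\sigma_1(N)>0$. With $\sigma_0=1$, we have for $t>0$
\[
\sigma_k(N+tI)=\sum_{j=0}^k\binom{n-j}{k-j}\sigma_j(N)\,t^{k-j}\ge\sigma_1(N)\,t^{k-1}.
\]
Since $N=\frac t{a+t}M+\frac a{a+t}(N+tI)$, the concavity of $F$ yields
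\[
F(M)\le-\frac at\,F(N+tI)\le-ak\Big(\frac{\sigma_1(N)}{t}\Big)^{1/k}.
\]
Letting $t\to0$ gives $F(M)=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.k}]
By Lemma \ref{lem.k}, $\Gamma_{\A_k}=\overline\Gamma_k$, and $F=k\,\sigma_k^{1/k}$ is continuous on this set. Thus \eqref{hyp.F} holds and $k$-convex functions are $\A_k$-admissible, so Theorems \ref{thm.main} and \ref{thm.visc} apply.
\end{proof}

\end{document}
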